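\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}}
\begin{document}
\title{Removing the Effects of Jets from the Flow Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jets and flow fluctuations both contribute to $v_2\{2\}^2-v_2\{4\}^2$, and it is commonly held that they cannot be separated without a model or a reference for one of them. We study this question analytically for hydrodynamic events combined with jets of arbitrary, unknown shape. For a Poisson number of jets independent of the medium, we prove that the combined events determine the full event-by-event flow distribution at every transverse momentum. The jet-free $v_n\{2\}$ is given by a sum over the zeros of the generating function. When the jets interact with the medium, the remaining ambiguity is controlled by their event-by-event modification, and we show that this term is unavoidable. At finite order we obtain lower bounds on the true flow fluctuation that do not use the two-particle correlation. If the four- and six-particle jet correlations are non-negative, $v_2\{6\}/v_2\{4\}=0.99$ already implies a hydrodynamic $R_{v_2}>0.21$. Finally, we show that the smallest worst-case error of the separation with $N$ events is of order $\ln\ln N/\ln N$.
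\end{abstract}

\section{Introduction}
The azimuthal anisotropy in relativistic heavy ion collisions is measured through particle correlations, which are produced by jets as well as by the collective expansion.
Takahashi, Derradi de Souza and Chinellato \cite{source} examined this by adding Pythia events to NeXSPheRIO events.
The added particles brought $v_2(p_t)$ down to the data and lowered the two-particle harmonics. They hardly changed $v_2\{2\}^2-v_2\{4\}^2$, which was therefore attributed to initial condition fluctuations.

Such an attribution is possible in a simulation, where the jets can be switched off.
In data, the standard methods give at leading order only the sum $\delta+2\sigma_v^2$ of non-flow and fluctuations \cite{OPV}. Gaussian fluctuations are invisible to higher cumulants \cite{VPTW}, and a rigorous separation has been regarded as impossible \cite{LP}.
Existing treatments therefore assume a form for the fluctuations \cite{YWT}, use the rapidity structure of the correlations \cite{Xu,JZT}, or scale a reference sample.
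The recent subtraction framework of Wang {\it et al} \cite{Wang} takes the last route, assumes jets unmodified by the medium, and typically leaves 20--30\% of the non-flow in HIJING tests.

In this work we show that the separation is possible without any of these inputs. We also determine how it is limited by jet--medium interaction, by the order of the measured cumulants and by the number of events.
The closest method is that of Lee--Yang zeros \cite{BBO}, which uses the first zero of a generating function to obtain the large-order limit of the cumulants.
We show that all the zeros together fix even the second cumulant, where non-flow is largest.
We also borrow from the statistics of Gaussian noise of unknown variance: moment matrices \cite{Lindsay}, moment matching by quadrature \cite{WuYang}, and the $\ln\ln N/\ln N$ rate found for that problem by Kotekal \cite{Kotekal}.
Here the noise is instead an unknown cluster process.
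Identifiability under unknown noise was obtained in \cite{GLL} by a different mechanism, which needs noise with independent components.

\section{Hydrodynamics + Jets}
Let $\Xi$ denote the state of the medium in one event, including its orientation.
Given $\Xi$, the detected particles come in clusters, which form a Poisson process with intensity $\nu_\Xi$.
Soft particles are clusters of size one.
Jets, dijets and decays are clusters of at most $K$ particles, $K\ge2$, with any distribution in azimuth, rapidity and $p_t$.
Quenching enters through the dependence of $\nu_\Xi$ on $\Xi$.
We assume that the ensemble is invariant under azimuthal rotations and that the mean multiplicity at fixed $\Xi$ never exceeds some $M_0$.
We call the jets {\it decoupled} if their intensity does not depend on $\Xi$. This is the situation of \cite{source}, with a Poisson number of jets.

For real weights $|w_j|\le1$ depending on $p_t$ and $\eta$, the flow vector is
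\begin{equation}
V=\Big\langle \sum_j w_j e^{in\phi_j}\,\Big|\,\Xi\Big\rangle ,\qquad |V|\le R .
\end{equation}
A bound $R\le M_0$ always exists.
For unit weights and a narrow class of mean multiplicity $M$, we have $|V|=Mv_n$ and $R=Mv_{\max}$.
We use the product generating function \cite{BBO,BDO}
\begin{equation}
G(z)=\Big\langle\prod_j(1+zw_j\cos n\phi_j)\Big\rangle,\qquad
\ln G(z)=\sum_{k\ge1}\frac{C_{2k}\,z^{2k}}{4^k(k!)^2}.
\label{eq:G}
\end{equation}
Throughout, the flow estimates are defined from these cumulants: $M^2v_n\{2\}^2=C_2$, $M^4v_n\{4\}^4=-C_4$ and $4M^6v_n\{6\}^6=C_6$.

At fixed $\Xi$, Poisson statistics give for the average of the product
\begin{equation}
\exp\int\nu_\Xi(dc)\Big[\prod_{j\in c}(1+zw_j\cos n\phi_j)-1\Big]=e^{zX+P_\Xi(z)} .
\end{equation}
Here $X=\re V$, and $P_\Xi$ is a polynomial containing only the powers $z^2,\dots,z^K$, whose coefficients have absolute sum at most $2^KM_0$.
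With $P=\av{P_\Xi}$ it follows that
\begin{equation}
G(z)=A(z)\,e^{P(z)},\qquad A(z)=\big\langle e^{zX+P_\Xi(z)-P(z)}\big\rangle .
\label{eq:fact}
\end{equation}
Rotational invariance gives $\av X=0$ and $\av{X^2}=\av{|V|^2}/2$. Hence
\begin{equation}
\ln A(z)=\tfrac14\av{|V|^2}z^2+O(z^3),\qquad |A(z)|\le e^{R|\re z|+\omega(|z|)},
\label{eq:growth}
\end{equation}
where $\omega(r)=\sup_\Xi\max_{|z|=r}|P_\Xi(z)-P(z)|$ measures the event-by-event modification of the jets.

For decoupled jets, $\omega=0$ and $A(z)=\av{I_0(z|V|)}$.
The cumulants then split as $C_{2k}=C^h_{2k}+C^J_{2k}$, with a hydrodynamic part from $\ln A$ and a jet part
\begin{equation}
C^J_{2k}=\int\nu(dc)\sum_{j_1,\dots,j_{2k}\in c\ {\rm distinct}}w_{j_1}\cdots w_{j_{2k}}\,
e^{in(\phi_{j_1}+\dots+\phi_{j_k}-\phi_{j_{k+1}}-\dots-\phi_{j_{2k}})} .
\label{eq:CJ}
\end{equation}

Our counterexamples use a {\it pair ensemble} with unit weights.
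Its soft particles have intensity $[M_1+2\re(We^{-in\phi})]/2\pi$, with $|W|\le M_1/2$.
Its two-particle clusters have intensity $[\beta+b\cos n(\phi_1-\phi_2)]/(2\pi)^2$, with $|b|\le\beta$.
For a bounded real function $h$, put $h_l=\int h\,e^{-il\phi}d\phi/2\pi$. Then
\begin{equation}
\Big\langle\prod_jh(\phi_j)\,\Big|\,W,b\Big\rangle=e^{M_1(h_0-1)+\beta(h_0^2-1)}\,u,\qquad
u=e^{2\re(Wh_n)+b|h_n|^2},
\label{eq:pair}
\end{equation}
so that $V=W$ and $P_\Xi=bz^2/4$.
The averages $\av{\prod_j h(\phi_j)}$ for all $h$ determine the distribution of the events.

\section{Effects on Flow Observables}
By (\ref{eq:fact}), $G$ and $A$ have the same zeros.
To recover $A$ from them we use a form of the classical Poisson--Jensen formula \cite{Levin}.

\medskip\noindent{\bf Lemma.} {\it Let $F$ be entire, with $F(0)=1$, zeros $z_j$ counted with multiplicity, and $\ln F=\sum_k\ell_kz^k$ near the origin. If $|F|\le e^{R|\re z|+\omega}$ on the circle $|z|=r$, then for $k\ge2$}
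\begin{equation}
\Big|\ell_k+\frac1k\sum_{|z_j|<r}\Big(\frac1{z_j^k}-\frac{\bar z_j^{\,k}}{r^{2k}}\Big)\Big|\le\frac{1.7\,Rr+2\omega}{r^k}.
\label{eq:lemma}
\end{equation}

To prove it, divide $F$ by the factors $r(z_j-z)/(r^2-\bar z_jz)$, which have unit modulus on the circle.
The quotient has no zeros in the disc, so its logarithm is determined by $\ln|F|$ on the circle. Zeros on the circle itself are covered by continuity.
Comparing coefficients, the quantity inside the modulus in (\ref{eq:lemma}) equals $I_k/r^k$, where $I_k=\pi^{-1}\int_0^{2\pi}\ln|F(re^{i\theta})|\,e^{-ik\theta}d\theta$.

Write $\ln|F|=Rr|\cos\theta|+\omega-q(\theta)$ with $q\ge0$.
By Jensen's formula the mean of $\ln|F|$ is non-negative, so the mean of $q$ is at most $2Rr/\pi+\omega$.
Thus $q$ contributes at most $4Rr/\pi+2\omega$ to $|I_k|$.
The term $Rr|\cos\theta|$ contributes at most $4Rr/3\pi$.
Since $16/3\pi<1.7$, the lemma follows.

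\result{1} {\it Let $z_j$ be the zeros of $G$. For any jets, decoupled or not, and every $r>0$,
\begin{equation}
\Big|\av{|V|^2}+2\sum_{|z_j|<r}\Big(\frac1{z_j^2}-\frac{\bar z_j^{\,2}}{r^4}\Big)\Big|\le\frac{7R}{r}+\frac{8\,\omega(r)}{r^2}.
\label{eq:main}
\end{equation}
For decoupled jets, all hydrodynamic cumulants are given exactly by}
\begin{equation}
\av{|V|^2}=C_2^h=-2\sum_j\frac1{z_j^2},\qquad
C_{2k}^h=-\frac{4^k(k!)^2}{2k}\sum_j\frac1{z_j^{2k}} .
\label{eq:sum}
\end{equation}

Equation (\ref{eq:main}) is the lemma for $F=A$ and $k=2$, combined with (\ref{eq:growth}).
If $\omega=0$, Jensen's formula on the circle of radius $er$ shows that at most $eRr$ zeros lie in $|z|<r$.
Therefore $\sum_j|z_j|^{-k}$ converges for $k\ge2$, and $\sum_{|z_j|<r}|z_j|^k/r^{2k}\le eRr^{1-k}\to0$.
Letting $r\to\infty$ in (\ref{eq:lemma}) gives
\begin{equation}
\ell_k=-\frac1k\sum_jz_j^{-k}\qquad(k\ge2),
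\label{eq:lk}
\end{equation}
which is (\ref{eq:sum}).

The non-flow term is then $C_2^J=C_2+2\sum_jz_j^{-2}$, so $v_n\{2\}^2-v_n\{4\}^2$ and $R_{v_n}$ can both be obtained with the jets removed.
As a check, a fixed $|V|$ gives $z_j=\pm ij_{0,l}/|V|$, where $j_{0,l}$ are the zeros of $J_0$. Then (\ref{eq:sum}) reduces to Rayleigh's identities $\sum_l j_{0,l}^{-2}=1/4$ and $\sum_l j_{0,l}^{-4}=1/32$.
There is no conflict with the Gaussian degeneracy of \cite{VPTW}: a Gaussian flow vector is unbounded, whereas a physical one is bounded.

In \cite{source} the number $\alpha$ of jets is fixed rather than Poisson.
In that case $G=Ag^\alpha$, where the polynomial $g$ is the generating function of one jet.
If $\alpha\ge2$ and the zeros of $A$ are simple, they are exactly those zeros of $G$ whose multiplicity is 1 modulo $\alpha$. Equation (\ref{eq:sum}) then holds with each of them counted once.

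For interacting jets, the mean jet contribution $P$ is absent from the bound (\ref{eq:main}), however large it is.
Only its variation $\omega$ appears, and no other method can eliminate this term.

\result{2} {\it There is an absolute constant $c>0$ with the following property. For every $R>0$ and $0<D\le R^2$ there are two ensembles with $|V|\le R$ and $\omega(r)\le Dr^2/4$ whose events have identical distributions, but whose values of $\av{|V|^2}$ differ by at least $cD$.}

\medskip
We use the mechanism that makes normal location-scale mixtures non-identifiable \cite{Teicher}.
Take the pair ensemble with $M_1\ge2R$ and $\beta\ge D/2$, and let $W$ and $b$ both fluctuate.
The function $u$ in (\ref{eq:pair}) satisfies $\partial_bu=\frac14\nabla_W^2u$.
Fix a smooth, even, non-zero $\chi\ge0$ that is supported in $[-1,1]$ and constant near 0. Set
\[
\psi=\chi(|W|/R)\,\chi(2b/D),\qquad \sigma=(\partial_b+\tfrac14\nabla_W^2)\psi .
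\]
Integration by parts gives $\int\sigma u=0$ for every $h$, in particular $\int\sigma=0$, and also $\int|W|^2\sigma=\int\psi$.
The normalized positive and negative parts of $\sigma$ are therefore two distributions of $(W,b)$ that produce the same events.
Their values of $\av{|W|^2}$ differ by $2\int\psi/\int|\sigma|$.
By scaling, $\int|\sigma|\le c'(D^{-1}+R^{-2})\int\psi$ with $c'$ depending only on $\chi$, so the difference is at least $D/c'$.
Finally, $|b-\av b|\le D$ gives the bound on $\omega$.

Experiments measure a few cumulants rather than all the zeros, so we now turn to finite order, for decoupled jets.
For a trial value $x$ of $\av{|V|^2}$, define $\mu_j(x)$ by the formal series
\begin{equation}
\sum_{j\ge0}\frac{\mu_j(x)z^{2j}}{4^j(j!)^2}=\exp\Big[\frac{xz^2}4+\sum_{l\ge2}\frac{C^h_{2l}\,z^{2l}}{4^l(l!)^2}\Big].
\label{eq:mu}
\end{equation}
Following the idea of \cite{Lindsay}, let $L_k$ be the smallest $x$ for which the largest Hankel matrices $(\mu_{i+j})_{i,j\ge0}$ and $(\mu_{i+j+1})_{i,j\ge0}$ that can be formed from $\mu_0,\dots,\mu_k$ are positive semidefinite.
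It depends only on $C_4^h,\dots,C^h_{2k}$.

\result{3} {\it The numbers $L_k$ are non-decreasing, and}
\begin{equation}
L_k\le\av{|V|^2}\le L_k+R^2/k .
\label{eq:hier}
\end{equation}

The conditions are nested in $k$, which gives monotonicity.
At the true value of $x$, the $\mu_j$ are the moments $\av{|V|^{2j}}$ and the matrices are positive semidefinite. This gives the lower bound.
Now let $d=\av{|V|^2}-L_k>0$. Multiplying (\ref{eq:mu}) at $x=L_k$ by $e^{dz^2/4}$ yields
\[
\av{|V|^{2k}}=\sum_{j=0}^k\frac{(k!)^2\,d^{\,k-j}}{(j!)^2(k-j)!}\,\mu_j(L_k),
\]
and similarly with $k-1$ in place of $k$ in the moment and the coefficients.
Every $\mu_j(L_k)$ with $j\le k$ is a diagonal matrix entry, hence non-negative.
For $j<k$, the ratio of the $j$th coefficients in the two sums is $k^2d/(k-j)\ge kd$.
Thus $kd\,\av{|V|^{2k-2}}\le\av{|V|^{2k}}\le R^2\av{|V|^{2k-2}}$, and $d\le R^2/k$.

If $K\le3$, the inputs $C^h_{2l}$ are the measured cumulants.
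Otherwise (\ref{eq:CJ}) gives $|C_{2l}-C^h_{2l}|\le M_JK^{2l-1}$, with $M_J$ the mean number of jet particles. Minimizing $L_k$ over this range preserves the lower bound.

At sixth order the sign of the jet terms is all that is needed.
Suppose, for example, that the particles of a jet are independent and identically distributed once its axis, multiplicity and other parameters are given.
Then each term of (\ref{eq:CJ}) is a squared modulus, and $C^J_{2k}\ge0$.

\result{4} {\it Let the jets be decoupled, with $C_4^J,C_6^J\ge0$, and let the measured values satisfy $0<v_n\{6\}\le v_n\{4\}$. Let $y_*\ge1$ be the unique solution of
\begin{equation}
\Big(\frac{v_n\{6\}}{v_n\{4\}}\Big)^6=\Phi(y_*),\qquad \Phi(y)=\frac{1+5y^2-2y^4}{4y}.
\label{eq:six}
\end{equation}
Then the hydrodynamic component obeys
\begin{equation}
\frac{\av{|V|^2}}{M^2}\ge y_*\,v_n\{4\}^2,\qquad
R^h_{v_n}\equiv\sqrt{\frac{C_2^h-\sqrt{-C_4^h}}{C_2^h+\sqrt{-C_4^h}}}\ \ge\ \sqrt{\frac{y_*-1}{y_*+1}} .
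\label{eq:Rv}
\end{equation}
Both bounds are attained.}

\medskip
Since $C_4^h\le C_4<0$, we may write $C_4^h=-a^2$ with $a>0$, $\av{|V|^2}=ya$ and $C_6^h=4\rho a^3$.
Equation (\ref{eq:mu}) gives
\[
\av{|V|^4}=a^2(2y^2-1),\qquad \av{|V|^6}=a^3(6y^3-9y+4\rho).
\]
The inequality $\av{|V|^4}\ge\av{|V|^2}^2$ means $y\ge1$.
The Cauchy--Schwarz inequality $\av{|V|^2}\av{|V|^6}\ge\av{|V|^4}^2$ means $\rho\ge\Phi(y)$.
Because $a^2\ge-C_4$, $C_6^h\le C_6$ and $C_6>0$, we have $\rho\le(v_n\{6\}/v_n\{4\})^6$.
Now $\Phi(1)=1$, and $4\Phi'=5-6y^2-y^{-2}<0$ for $y\ge1$. Hence $y\ge y_*$, which gives (\ref{eq:Rv}).

For equality, take pair clusters and let $|V|$ be a non-zero constant with probability $p>1/2$ and zero otherwise.
Then $\rho=\Phi(y)$, and $y=\sqrt{p/(2p-1)}$ covers $[1,\infty)$.

The splitting of $v_2\{4\}$ and $v_2\{6\}$ is usually read as a skewness, through an expansion in small fluctuations \cite{GYNO}, and is observed at the per cent level \cite{CMS}.
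Result 4 turns it into a bound with no expansion and no use of $v_2\{2\}$.
For illustration, a ratio of 0.99 gives $y_*>1.093$ and $R^h_{v_2}>0.21$, and a ratio of 0.98 gives $y_*>1.158$ and $R^h_{v_2}>0.27$.
This much of the fluctuation cannot be due to the jets, whatever the size of their two-particle correlation.

\section{2-Particle Correlation}
We now consider differential observables, again for decoupled jets.
For two disjoint bins $a$ and $b$ in $p_t$ and $\eta$, with flow vectors $V_a$ and $V_b$,
\begin{equation}
\Big\langle\sum_{i\in a,\,j\in b}\cos n(\phi_i-\phi_j)\Big\rangle=\re\av{V_aV_b^*}+J_{ab},
\label{eq:Vnn}
\end{equation}
where $J_{ab}$ counts pairs from the same jet.
If multiplicity correlations are neglected in the normalization, this reads $V_{n,n}=f_af_bV^h_{n,n}+\delta_{ab}$, with $f_a$ and $f_b$ the soft fractions.
The jets then lower $V_{n,n}$, as seen in \cite{source}, precisely when $\delta_{ab}<(1-f_af_b)V^h_{n,n}$.
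The same dilution is known to cause the fall of $v_2(p_t)$ in two-component models \cite{Eyyubova}.
What we add is that the two terms of (\ref{eq:Vnn}) are separately fixed by the combined events.

\result{5} {\it Let $S[w]=-2\sum_jz_j^{-2}$ be evaluated with weights $w$, and let $w_a$, $w_b$ be the indicator functions of the bins. Then
\begin{equation}
\re\av{V_aV_b^*}=\tfrac14\big(S[w_a+w_b]-S[w_a-w_b]\big).
\label{eq:pol}
\end{equation}
Moreover, the distribution of the combined events determines the joint distribution of the flow vectors of all harmonics in all bins. It also determines the intensity of all clusters with two or more particles.}

\medskip
Equation (\ref{eq:pol}) is (\ref{eq:sum}) applied to $V_a\pm V_b$.
For the rest, replace $w\cos n\phi$ in (\ref{eq:G}) by any bounded real function $f$ of a particle.
Then $G_f=\av{e^{zX_f}}e^{P_f}$, where $X_f=\av{\sum_jf_j\,|\,\Xi}$ is bounded.
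The derivation of (\ref{eq:lk}) applies unchanged and gives every cumulant of $X_f$ of order at least two.
A bounded variable is determined by its moments, so the law of $X_f-\av{X_f}$ is fixed.
Since $X_f$ is linear in $f$, the Cram\'er--Wold theorem fixes the joint law for any finite family of functions.
For the components of flow vectors, $\av{X_f}=0$, which proves the statement about the flow.

Subtracting these cumulants from $\ln G_f$ gives $P_f$ for all $f$.
By polarization in $f$, its $z^K$ coefficient determines the intensity of $K$-particle clusters.
After their contribution is removed, the $z^{K-1}$ coefficient determines the clusters of size $K-1$, and so on down to size two.

The only freedom left is whether an isotropic Poisson yield of single particles is called soft or is ascribed to jets with one detected particle.
Apart from this, the soft fraction and the undiluted hydrodynamic $v_n(p_t)$ are determined, even where jets dominate the spectrum.

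\section{Effects of Finite Statistics}
The distant zeros in (\ref{eq:sum}) are hard to measure, and it is natural to ask whether another analysis could do better.
Fix $K\ge2$, $M_0$ and $0<R\le M_0/4$, and consider all decoupled ensembles that respect these bounds, with unit weights.

\result{6} {\it For sufficiently large $N$ there is an estimator of $\av{|V|^2}$ from $N$ events whose error is at most
\[
1500\,K^2R^2\,\frac{\ln\ln N}{\ln N}
\]
with probability $1-O(N^{-1/3})$, uniformly over the ensembles. No estimator has error below $\frac19R^2\ln\ln N/\ln N$ with probability $2/3$ in every ensemble.}

\medskip
We first construct the estimator.
Let $G_N$ be the sample average in (\ref{eq:G}), and let $\|\cdot\|$ be the $\ell^2$ norm of the Taylor coefficients.
An event of multiplicity $M_{\rm ev}$ contributes a polynomial of norm at most $2^{M_{\rm ev}}$, and $\av{4^{M_{\rm ev}}}\le B=\exp(4^KM_0)$.
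By Markov's inequality, $\|G_N-G\|\le N^{-1/3}$ with probability at least $1-BN^{-1/3}$.
The estimator is the infimum of $\av{|V|^2}$ over all ensembles whose $G$ satisfies this inequality.
It suffices to compare two ensembles with $\|G_1-G_0\|\le\varepsilon=2N^{-1/3}$.

Write $G_i=A_ie^{P_i}$ and $Q=P_1-P_0=\sum_{k=2}^Kp_kz^k$, and set
\[
E=e^{-P_0}(G_1-G_0)=A_1e^Q-A_0 .
\]
On $|z|\le1/2$ we have $|E|\le c_1\varepsilon$, where $c_1$ depends only on $K$ and $M_0$.
Put $\Lambda=\ln(1/c_1\varepsilon)$ and $T=\Lambda/(2K\ln\Lambda)$, and define $r_1$ by
\begin{equation}
Rr_1+\sum_k|p_k|r_1^k=T .
\label{eq:r1}
\end{equation}
For large $N$ we have $r_1\ge1$, because the $p_k$ are bounded, and $2r_1\le2T/R\le\Lambda$.
On $|z|=r_1$ we have $|E|\le2e^T$.
On the circle of radius $r=r_1e^{-1/K}$, Hadamard's three-circles theorem then gives
\[
\ln|E|\le-\frac{\Lambda}{K\ln2r_1}+T+\ln2\le-T+\ln2\le0 .
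\]

Consequently $F=A_1e^Q=A_0+E$ satisfies the lemma on this circle with $\omega=\ln2$, while $A_1$ satisfies it with $\omega=0$.
The two functions have the same zeros, and their logarithms differ by $Q$.
Subtracting the two instances of (\ref{eq:lemma}) yields $|p_k|r^k\le4Rr+2$.
Inserting this in (\ref{eq:r1}),
\[
T\le e^{1/2}Rr+e(K-1)(4Rr+2)\le11K(Rr+1).
\]
For large $N$ it follows that $Rr\ge T/12K\ge2$, and so $|p_2|\le5R/r\le60KR^2/T$.

The $z^2$ coefficient of $E$ is $p_2+(\av{|V|^2}_1-\av{|V|^2}_0)/4$. By Cauchy's estimate its modulus is at most $4c_1\varepsilon$.
The two values of $\av{|V|^2}$ thus differ by at most $480K^2R^2\ln\Lambda/\Lambda+16c_1\varepsilon$.
Since $\Lambda\sim\frac13\ln N$, the first claim follows.

For the converse we compare two pair ensembles with $s=\beta/M_1<1$.
In the first, $W=0$ and $b=\beta$.
In the second, $b=0$ and $W$ is isotropic, with $|W|^2/\beta$ distributed according to the $m$-point Gauss--Laguerre rule.
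The same two-particle correlation is pure non-flow in the first and pure flow fluctuation in the second.

We use two standard properties of this rule \cite{Szego}.
Its nodes lie below $4m$, so $|W|^2\le4m\beta$, which we require to be at most $M_1^2/4$.
Its $k$th moment equals $k!$ for $k<2m$ and lies in $[0,k!]$ for all $k$.

For any complex $W$, let $\Pi_W$ be the signed measure with density
\[
Y_W=\prod_j\big[1+2\re(We^{-in\phi_j})/M_1\big]
\]
relative to the uniform Poisson process of mean $M_1$.
Under that process, $\av{Y_WY_{W'}}=\exp[2\re(W\bar W')/M_1]$.
Averaging $e^{2\re(Wh_n)}$ over an isotropic Gaussian with $\av{|W|^2}=\beta$ gives $e^{\beta|h_n|^2}$. The Gaussian average of $Y_W$ converges in $L^2$ because $s<1$.

By (\ref{eq:pair}), the two ensembles are therefore the Gaussian average and the quadrature average of $\Pi_W$, each superposed with the same isotropic pairs.
Let $\Delta_k$ be the difference between the $2k$th moments of $|W|$ in the two averages. It vanishes for $k<2m$, and $|\Delta_k|\le k!\,\beta^k$ for all $k$.
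After the angular integration, the squared $L^2$ distance between the averaged densities is
\[
\sum_k\frac{\Delta_k^2}{(k!)^2M_1^{2k}}\le\frac{s^{4m}}{1-s^2}.
\]
The $L^1$ distance is at most the $L^2$ distance, and superposing a common independent component cannot increase it.
The total variation distance between samples of $N$ events is thus bounded by
\begin{equation}
d_{\rm TV}\le\frac{N\,s^{2m}}{2\sqrt{1-s^2}} .
\label{eq:TV}
\end{equation}

Choose $M_1=M_0/2$, $m=\lceil\ln N/\ln\ln N\rceil$ and $\beta=R^2/4m$.
For large $N$ both ensembles respect the bounds, and $s^{2m}=N^{-2+o(1)}$, so $d_{\rm TV}\to0$.
Their values of $\av{|V|^2}$ differ by $\beta$.
An estimator with error below $\beta/2$ with probability $2/3$ in both would force $d_{\rm TV}\ge1/3$. This proves the second claim.

With $m=\lceil(k+1)/2\rceil$, the same two ensembles have equal cumulants up to order $2k$, while $\beta\ge R^2/(2k+4)$.
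The gap $R^2/k$ in (\ref{eq:hier}) is therefore optimal up to a constant factor.

The bound (\ref{eq:TV}) is also informative at realistic multiplicities.
For 10--20\% Au+Au collisions at 200 GeV, the estimates of \cite{OPV} are $M=651$ and $\delta=1.25\times10^{-4}$, which correspond to $\beta=53$.
Take $M_1=450$ and $m=7$, and let the remaining 95 particles carry any flow common to both ensembles.
The additional flow $|W|/M$ never exceeds 0.06, yet $d_{\rm TV}<0.01$ for $10^{11}$ events.
These pairs are a worst case and do not have the shape of real jets.
They show that excluding non-flow of this size in general requires knowledge of its shape, as used in \cite{Xu,JZT,Wang}.

\section{Summary and Conclusions}
We have treated the combination of hydrodynamics and jets analytically, for arbitrary flow fluctuations and jets of arbitrary shape.
For decoupled jets, the comparison with and without jets that was made by simulation in \cite{source} can in principle be made from the combined events alone. This holds for integrated and differential flow, up to the yield of one-particle jets.
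For interacting jets, equation (\ref{eq:main}) bounds the error by their event-by-event modification, and an ambiguity of this kind is unavoidable.

The complete separation converges only logarithmically with the number of events, so the sum rule (\ref{eq:sum}) is not a replacement for subtraction methods on present samples.
The part that can be used now is the set of lower bounds, in particular (\ref{eq:Rv}), which needs only the four- and six-particle cumulants.
We have not tested these bounds on simulated or measured events, and the constants in Result 6 are not sharp.
Global momentum conservation and quantum statistics are not of the Poisson cluster form and remain to be included.

\section*{References}
\begin{thebibliography}{99}
\bibitem{source} Takahashi J, Derradi de Souza R and Chinellato D D 2013 Effects of jets in the flow observables {\it Preprint} arXiv:1312.0630
\bibitem{OPV} Ollitrault J-Y, Poskanzer A M and Voloshin S A 2009 {\it Phys. Rev.} C {\bf 80} 014904
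\bibitem{VPTW} Voloshin S A, Poskanzer A M, Tang A and Wang G 2008 {\it Phys. Lett.} B {\bf 659} 537
\bibitem{LP} Luzum M and Petersen H 2014 {\it J. Phys.} G {\bf 41} 063102
\bibitem{YWT} Yi L, Wang F and Tang A 2011 {\it Preprint} arXiv:1101.4646
\bibitem{Xu} Xu L, Yi L, Kikola D, Konzer J, Wang F and Xie W 2012 {\it Phys. Rev.} C {\bf 86} 024910
\bibitem{JZT} Jia J, Zhou M and Trzupek A 2017 {\it Phys. Rev.} C {\bf 96} 034906
\bibitem{Wang} Wang Z, Jia J, Chen J, Huang S, Zhang C and Yan Z 2026 Nonflow subtraction beyond two-particle correlations {\it Preprint} arXiv:2606.10258
\bibitem{BBO} Bhalerao R S, Borghini N and Ollitrault J-Y 2003 {\it Nucl. Phys.} A {\bf 727} 373
\bibitem{Lindsay} Lindsay B G 1989 {\it Ann. Statist.} {\bf 17} 722
\bibitem{WuYang} Wu Y and Yang P 2020 {\it Ann. Statist.} {\bf 48} 1981
\bibitem{Kotekal} Kotekal S 2024 Variance estimation in compound decision theory under boundedness {\it Adv. Neural Inf. Process. Syst.} {\bf 37}
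\bibitem{GLL} Gassiat \'E, Le Corff S and Leh\'ericy L 2022 {\it Ann. Statist.} {\bf 50} 303
\bibitem{BDO} Borghini N, Dinh P M and Ollitrault J-Y 2001 {\it Phys. Rev.} C {\bf 64} 054901
\bibitem{Levin} Levin B Ya 1996 {\it Lectures on Entire Functions} (Providence: American Mathematical Society)
\bibitem{Teicher} Teicher H 1960 {\it Ann. Math. Statist.} {\bf 31} 55
\bibitem{GYNO} Giacalone G, Yan L, Noronha-Hostler J and Ollitrault J-Y 2017 {\it Phys. Rev.} C {\bf 95} 014913
\bibitem{CMS} CMS Collaboration 2019 {\it Phys. Lett.} B {\bf 789} 643
\bibitem{Eyyubova} Eyyubova G {\it et al} 2009 {\it Phys. Rev.} C {\bf 80} 064907
\bibitem{Szego} Szeg\H{o} G 1975 {\it Orthogonal Polynomials} 4th edn (Providence: American Mathematical Society)
\end{thebibliography}

\end{document}
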